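\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\WL}[1]{\ensuremath{#1\text{-}\mathrm{WL}}}
\newcommand{\htw}[1]{\mathit{htw}(#1)}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\mset}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\bx}{{\bar x}}
\newcommand{\by}{{\bar y}}

\title{On the Weisfeiler-Leman Invariance\\ of Fractional Packing: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-dimensional Weisfeiler-Leman algorithm (\WL{k}) is a combinatorial
isomorphism test. A graph parameter is \WL{k}-invariant if it takes equal
values on any two graphs that this test fails to tell apart. Arvind,
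Fuhlbrück, Köbler, and Verbitsky proved that the fractional $F$-packing number
is \WL{k}-invariant whenever all homomorphic images of $F$ have treewidth at
most~$k$.

We give a short proof of this theorem that starts from the definition of
\WL{k} and relies on no cited result. The weight of each embedding of $F$ in
one graph is spread evenly over the equally colored embeddings in the other.
A bijection built along a tree decomposition, together with
inclusion-exclusion, shows that no vertex becomes overloaded. The argument
also applies to edge-disjoint packing.
\end{abstract}

\section{Introduction}\label{s:intro}

The \emph{$k$-dimensional Weisfeiler-Leman algorithm}, or \WL{k}, classifies
the $k$-tuples of vertices of a graph. It starts from their isomorphism types
and keeps splitting the classes according to what is seen when one entry of a
tuple is replaced. Two graphs are \emph{\WL{k}-equivalent} if every resulting
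color occurs equally often in both. A graph parameter is
\emph{\WL{k}-invariant} if it is constant on each equivalence class of graphs.

\paragraph{The WL invariance of fractional packing.}

Fix a pattern graph $F$. The \emph{fractional $F$-packing number} $\pi^F_f(G)$
is the largest total weight that can be put on the copies of $F$ in $G$ so that
the weights are nonnegative and sum to at most~1 at each vertex. For $F=K_2$
this is the fractional matching number. The \emph{homomorphism-hereditary
treewidth} $\htw F$ is the largest treewidth of a homomorphic image of $F$,
that is, of a graph onto which $F$ has a vertex- and edge-surjective
homomorphism. The main result of Arvind, Fuhlbrück, Köbler, and Verbitsky
\cite[Theorem~5.3]{AFKV} says that $\pi^F_f$ is \WL{k}-invariant whenever
$\htw F\le k$. We reprove it, for all $F$ and all $k\ge1$, as
Theorem~\ref{thm:main}.

The argument in \cite{AFKV} has two parts. The first is a lemma on the number
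of colored copies of $F$ through a vertex. It is derived by reference to
Dvořák's theorem on rooted homomorphism counts \cite{Dvorak}, which is
connected to \WL{k} through counting logic \cite{CFI}, and to Lovász's relation
between homomorphisms and subgraphs \cite{Lovasz}. The second part builds a
common equitable partition of two vertex-copy incidence graphs and infers that
they are \WL{1}-equivalent. The theorem of Tinhofer \cite{Tinhofer} and Ramana,
Scheinerman, and Ullman \cite{RSU} then supplies a fractional isomorphism, whose
blocks give reductions between the two linear programs.

\paragraph{A direct approach.}

We put weights on embeddings of $F$ instead of subgraphs, and record the color
that each vertex of $F$ receives. The whole second part then becomes one
averaging computation (Section~\ref{s:transfer}). It needs no incidence graphs,
equitable partitions, fractional isomorphisms, or reductions between linear
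programs. Working with maps also lets us prove the required counting statement
outright. The refinement rule of \WL{k} matches the possible images of one new
vertex (Section~\ref{s:WL}), and repeating this step along a tree decomposition
matches homomorphisms (Section~\ref{s:pack}). Roots and colors are preserved by
construction, and no logic is involved.

\paragraph{Related work.}

The ingredients have well-known antecedents, and our contribution is the short
route through them. Averaging over color classes is the idea behind the
dimension reduction for linear programs by Grohe, Kersting, Mladenov, and Selman
\cite{GKMS}, and it is implicit in the doubly stochastic matrices of
\cite{AFKV}; see also Bonomo-Braberman and Tilli \cite{BT} for hypergraphs.
Lemma~\ref{lem:ext} is the standard extension property behind the game
characterizations of \WL{k} by Cai, Fürer, and Immerman \cite{CFI} and
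Hella \cite{Hella}. Lemma~\ref{lem:hom} is a bijective, color-preserving form of
\cite[Lemma~4]{Dvorak}. Other proofs of Dvořák's theorem are due to Dell, Grohe,
and Rattan \cite{DGR} and to Dawar, Jakl, and Reggio \cite{DJR}, who also link
Duplicator's strategies to tree decompositions. Passing from homomorphisms to
embeddings by inclusion-exclusion goes back to Lovász; see
\cite[Section~5.2.3]{Lovasz}. Our Lemma~\ref{lem:emb} is the counterpart of
\cite[Lemma~5.1]{AFKV}, an uncolored version of which is worked out by
Fuhlbrück, Köbler, and Verbitsky \cite{FKV}. All of these lemmas are proved
below.

\section{Transferring a packing between graphs}\label{s:transfer}

Graphs are finite, simple, and have at least one vertex. The two host graphs
$G$ and $H$ are taken to be vertex-disjoint. An \emph{embedding} is an injective
homomorphism. Given nonnegative weights $w(\phi)$ on the embeddings $\phi$ of
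$F$ in $G$, let
\[
\load_w(x)=\sum_\phi w(\phi)\,|\phi^{-1}(x)|\qquad\text{for }x\in V(G).
\]
We call $w$ a \emph{packing} if all loads are at most~1. The maximum total
weight of a packing is $\pi^F_f(G)$, because embeddings with the same image
enter the same constraints and their weights can be merged.

Let $c$ be a coloring of $V(G)\cup V(H)$. The \emph{type} of a homomorphism
$\phi$ from $F$ to $G$ or $H$ is the coloring $c\circ\phi$ of $V(F)$. For a
coloring $\alpha$ of $V(F)$ and vertices $z\in V(F)$ and $x\in V(G)\cup V(H)$,
let $\emb(\alpha,z,x)$ be the number of embeddings of $F$, in the host graph
containing $x$, that have type $\alpha$ and take $z$ to~$x$.

\begin{lemma}\label{lem:transfer}
Suppose that
\begin{enumerate}
\item[\rm(i)] every color occurs equally often in $G$ and in $H$, and
\item[\rm(ii)] $\emb(\alpha,z,x)=\emb(\alpha,z,y)$ for all $\alpha$, $z$, and
all $x,y\in V(G)\cup V(H)$ with $c(x)=c(y)$.
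\end{enumerate}
Then $\pi^F_f(G)=\pi^F_f(H)$.
\end{lemma}

\begin{proof}
Let $\phi$ be an embedding of $F$ in $G$. By (i) and (ii), $F$ has an embedding
of the same type in $H$. Let $\phi^*$ be a uniformly random one. By (ii), for
each $z\in V(F)$ the vertex $\phi^*(z)$ is uniformly distributed over the
vertices of $H$ that have the color of~$\phi(z)$.

Given a packing $w$ in $G$, define weights on the embeddings $\psi$ of $F$ in
$H$ by $w^*(\psi)=\sum_\phi w(\phi)\Pr[\phi^*=\psi]$. The total weight is
unchanged. Let $y\in V(H)$, and let $C$ be the set of vertices of $G$ with the
color of $y$. By (i), this color occurs $|C|$ times in $H$, so
\begin{align*}
\load_{w^*}(y)&=\sum_\phi w(\phi)\sum_{z}\Pr[\phi^*(z)=y]\\
&=\sum_\phi w(\phi)\,\frac{|\phi^{-1}(C)|}{|C|}
=\frac1{|C|}\sum_{x\in C}\load_w(x)\le1.
\end{align*}
Thus $\pi^F_f(G)\le\pi^F_f(H)$, and the hypotheses are symmetric in $G$ and~$H$.
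\end{proof}

For example, if $F=K_2$, then (ii) only asks that equally colored vertices have
equally many neighbors of each color. The lemma therefore gives the
\WL{1}-invariance of the fractional matching number at once.

\section{The Weisfeiler-Leman coloring: Definitions and an extension property}
\label{s:WL}

Let $\bx=(x_1,\dots,x_k)$ be a tuple of vertices of a graph $A$. Its initial
color $c_0(\bx)$ records which entries are equal and which are adjacent (and
their colors, if $A$ is vertex-colored). Write $\bx_i^u$ for $\bx$ with the
$i$-th entry replaced by $u$. For $k\ge2$, the refinement rule is
\begin{equation}\label{eq:refine}
c_{r+1}(\bx)=\Bigl(c_r(\bx),\,
\mset{(c_r(\bx_1^u),\dots,c_r(\bx_k^u)) : u\in V(A)}\Bigr),
\end{equation}
where double braces denote a multiset. For $k=1$, it is
$c_{r+1}(x)=(c_r(x),\mset{c_r(u):u\in N(x)})$, where $N(x)$ is the neighborhood
of $x$. Two $n$-vertex graphs are \WL{k}-equivalent if each color of
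$c=c_{n^k}$ occurs equally often in both.

From now on, $G$ and $H$ are \WL{k}-equivalent $n$-vertex graphs, and
$A,B\in\{G,H\}$, possibly with $A=B$. In each round up to $n^k$, the two graphs
use the same set of at most $n^k$ colors. Hence one of these rounds splits no
color class of $V(G)^k\cup V(H)^k$, and then no later round does. So $c$ is
\emph{stable}: $c(\bx)=c(\by)$ implies $c_{n^k+1}(\bx)=c_{n^k+1}(\by)$.

The \emph{color of a vertex} $x$ is $c(x)=c(x,\dots,x)$. Since constant tuples
are recognized by their colors, this vertex coloring satisfies condition~(i) of
Lemma~\ref{lem:transfer}.

For $\bx\in V(A)^m$ and $\by\in V(B)^m$, write $\bx\approx\by$ if
$x_ix_j\in E(A)\Leftrightarrow y_iy_j\in E(B)$ for all $i,j\le m$ and
\[
c(x_{i_1},\dots,x_{i_k})=c(y_{i_1},\dots,y_{i_k})
\quad\text{for all }i_1,\dots,i_k\le m.
\]
For $k\ge2$, the adjacency condition follows from the color condition. The
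equivalence relation $\approx$ is preserved when coordinates are deleted,
repeated, or reordered on both sides. For single vertices, $x\approx y$ means
$c(x)=c(y)$.

\begin{lemma}\label{lem:ext}
If $\bx\approx\by$ and $0\le m\le k$, then there is a bijection
$f:V(A)\to V(B)$ such that $(\bx,u)\approx(\by,f(u))$ for all $u\in V(A)$.
\end{lemma}

\begin{proof}
If $m=0$, take any color-preserving bijection. If $m=k=1$, then by stability
$x_1$ and $y_1$ have equally many neighbors of each color, so take a
color-preserving bijection that maps $N(x_1)$ onto $N(y_1)$.

In the remaining case $k\ge2$, and by repeating a coordinate we may assume that
$m=k$. Define $\approx_r$ like $\approx$, with $c_r$ in place of $c$. We show by
induction on $r$ that, for all $k$-tuples,
\begin{equation}\label{eq:ind}
c_r(\bx)=c_r(\by)\quad\text{implies}\quad\bx\approx_r\by.
\end{equation}
This is clear for $r=0$. Assume it for $r$, and let
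$c_{r+1}(\bx)=c_{r+1}(\by)$. By \eqref{eq:refine}, $c_r(\bx)=c_r(\by)$ and there
is a bijection $f$ with $c_r(\bx_i^u)=c_r(\by_i^{f(u)})$ for all $i$ and $u$.
Any $k$ coordinates of $(\bx,u)$ miss one of its $k+1$ coordinates, so they all
come from $\bx$ or all come from one $\bx_i^u$. Hence \eqref{eq:ind} gives
\begin{equation}\label{eq:step}
(\bx,u)\approx_r(\by,f(u))\quad\text{for all }u\in V(A).
\end{equation}
Let $\bar s=(x_{i_1},\dots,x_{i_k})$ and $\bar t=(y_{i_1},\dots,y_{i_k})$. By
\eqref{eq:step}, $c_r(\bar s)=c_r(\bar t)$ and
$c_r(\bar s_j^u)=c_r(\bar t_j^{f(u)})$ for all $j$ and $u$. Thus
$c_{r+1}(\bar s)=c_{r+1}(\bar t)$, which completes the induction.

Finally, let $r=n^k$. If $\bx\approx\by$, then $c_{r+1}(\bx)=c_{r+1}(\by)$ by
stability, and \eqref{eq:step} is the assertion of the lemma.
\end{proof}

\section{The fractional $F$-packing number}\label{s:pack}

It remains to verify condition (ii). Recall that a graph has treewidth at most
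$k$ if it has a tree decomposition of width at most $k$. This is a tree whose
nodes carry \emph{bags} of at most $k+1$ vertices, such that every edge lies in
a bag and the bags containing any given vertex form a nonempty subtree.

\begin{lemma}\label{lem:hom}
Let $Q$ be a graph of treewidth at most $k$ and $z\in V(Q)$. Let $x\in V(A)$ and
$y\in V(B)$ have the same color. Then there is a bijection $\phi\mapsto\phi'$
from the homomorphisms $Q\to A$ taking $z$ to $x$ onto the homomorphisms
$Q\to B$ taking $z$ to $y$, such that $c\circ\phi'=c\circ\phi$.
\end{lemma}

\begin{proof}
Root a tree decomposition of $Q$ of width at most $k$ at a bag containing $z$.
Scan the bags, parents before children, and list the vertices
$z=v_1,v_2,\dots,v_p$ in order of first appearance. Let $S_j$ be the tuple of
those vertices before $v_j$ that share a bag with $v_j$. By the subtree
condition, they all lie in the topmost bag containing $v_j$. In particular,
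there are at most $k$ of them.

Let $\phi:V(Q)\to V(A)$ be an arbitrary map with $\phi(z)=x$. Put $\phi'(z)=y$
and define $\phi'(v_2),\dots,\phi'(v_p)$ in turn, maintaining the following
invariant:
\begin{quote}
in every bag, the tuple $T$ of vertices treated so far satisfies
$\phi(T)\approx\phi'(T)$.
\end{quote}
When $v_j$ is reached, the invariant gives $\phi(S_j)\approx\phi'(S_j)$. Take the
bijection $f$ of Lemma~\ref{lem:ext} for this pair of tuples, where one such
bijection is fixed in advance for each pair, and put
$\phi'(v_j)=f(\phi(v_j))$. The invariant persists, since the treated vertices of
any bag containing $v_j$ all occur in $(S_j,v_j)$.

If two maps first differ at $v_j$, then the same $f$ is used for both at that
step, so the resulting maps also differ at $v_j$. As there are $n^{p-1}$ maps on
either side, $\phi\mapsto\phi'$ is a bijection onto the maps $V(Q)\to V(B)$
taking $z$ to $y$. Every vertex and every edge of $Q$ lies in a bag. By the
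invariant, $c\circ\phi'=c\circ\phi$, and $\phi'$ is a homomorphism exactly when
$\phi$ is.
\end{proof}

\begin{lemma}\label{lem:emb}
If $\htw F\le k$ and $x,y\in V(G)\cup V(H)$ have the same color, then
$\emb(\alpha,z,x)=\emb(\alpha,z,y)$ for all $\alpha$ and~$z$.
\end{lemma}

\begin{proof}
For a set $D$ of two-element subsets of $V(F)$, let $h_D(x)$ count the
homomorphisms $\phi$ of type $\alpha$ from $F$ to the host graph of $x$ such
that $\phi(z)=x$ and $\phi(u)=\phi(v)$ for all $\{u,v\}\in D$. By
inclusion-exclusion,
\[
\emb(\alpha,z,x)=\sum_D(-1)^{|D|}h_D(x),
\]
so it suffices to show that $h_D(x)=h_D(y)$. Identify $u$ with $v$ for every
$\{u,v\}\in D$. If this merges two adjacent vertices, both counts are zero.
Otherwise the quotient map $q:F\to Q$ makes the quotient graph $Q$ a homomorphic
image of $F$, so $Q$ has treewidth at most $k$. Now $h_D(x)$ counts the
homomorphisms $\psi$ from $Q$ with $\psi(q(z))=x$ and
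$c\circ\psi\circ q=\alpha$. By Lemma~\ref{lem:hom}, it equals $h_D(y)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.3]{AFKV}}]\label{thm:main}
For every $k\ge1$ and every graph $F$ with $\htw F\le k$, the parameter
$\pi^F_f$ is \WL{k}-invariant.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:transfer} to the vertex coloring $c$ of two
\WL{k}-equivalent graphs. Condition (i) was noted in Section~\ref{s:WL}, and
condition (ii) is Lemma~\ref{lem:emb}.
\end{proof}

\begin{remark}\label{rem:edge}
Suppose that $F$ has an edge. The fractional \emph{edge-disjoint} packing number
$\rho^F_f$ is defined by bounding the loads of edges instead of vertices. It too
is \WL{k}-invariant if $\htw F\le k$, as stated with a proof sketch in
\cite[Remark~5.4]{AFKV}. Our proof yields this after the following changes.

Call an ordered pair of adjacent vertices an \emph{arc}, and color the arcs of
$G$ and $H$ by their $\approx$-classes. Regard a homomorphism as a map on arcs,
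so that its type is a coloring of the arcs of $F$. An embedding that uses an
edge $ab$ maps exactly one arc to $(a,b)$, so the load of $ab$ is the load of
the arc $(a,b)$. Lemma~\ref{lem:transfer} and its proof thus apply to $\rho^F_f$
with $x,y,z$ ranging over arcs. Condition (i) holds because
Lemma~\ref{lem:ext}, used with $m=0$ and then with $m=1$, gives a bijection
$V(G)^2\to V(H)^2$ preserving $\approx$-classes. In Lemma~\ref{lem:hom}, root
the decomposition at a bag containing both ends of the arc $z$, list these two
vertices first, and start from $\phi'(z)=y$. There are now $n^{p-2}$ maps on
either side, and the invariant shows that the colors of all arcs are preserved.
The proof of Lemma~\ref{lem:emb} is unchanged, since $q$ takes arcs to arcs.
\end{remark}

\section{Conclusion}

Under the assumption $\htw F\le k$, a packing in one of two \WL{k}-equivalent
graphs can be carried to the other by an explicit rule. The new load of a vertex
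is exactly the average of the old loads in its color class. The assumption is
used only to bound the treewidth of the quotients in the inclusion-exclusion
sum.

For counting the copies of $F$, Neuen \cite{Neuen} proved that \WL{k}-invariance
holds if and only if $\htw F\le k$. The present argument gives only an upper
bound on the dimension needed for $\pi^F_f$, and does not decide for which
patterns this bound is attained.

\end{document}
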